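# A self-similar proper maximal disk in Lorentz–Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Alarcón's theorem that the unit disk admits a proper conformal maximal immersion into $\mathbb L^3$ with lightlike singularities and no branch points. The Weierstrass data come from one explicit linear functional equation, solved by a geometric series. Properness follows from one inequality relating the values of a harmonic map at $z$ and $z^q$. No approximation theorem is used.

## 1. Introduction

Let $\mathbb D$ be the open unit disk and let $\mathbb L^3=(\mathbb R^3,\,dx_1^2+dx_2^2-dx_3^2)$. As in [1], a *conformal maximal immersion with lightlike singularities* (a *maxface* in [13]) is a map
$$X(z)=\operatorname{Re}\int_0^z(\phi_1,\phi_2,\phi_3)\,d\zeta ,$$
where the $\phi_j$ are holomorphic on $\mathbb D$, have no common zero, and satisfy
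$$\phi_1^2+\phi_2^2-\phi_3^2=0,\qquad |\phi_1|^2+|\phi_2|^2-|\phi_3|^2\not\equiv0 .$$
The last expression is twice the conformal factor of the induced metric. Its zeros are the *lightlike singularities*, the points where the meromorphic Gauss map has modulus one.

**Theorem A** (Alarcón [1, Theorem 1]). *There is a proper conformal maximal immersion $\mathbb D\to\mathbb L^3$ with lightlike singularities.*

### Previous proofs

Alarcón's proof adapts Morales's construction [11] of a proper conformal minimal disk in $\mathbb R^3$. It applies a deformation lemma infinitely many times on varying domains. That lemma is proved by two further inductions, using López–Ros transformations and Runge's theorem.

Alarcón and López [7] later proved that every open Riemann surface admits a conformal minimal immersion into $\mathbb R^3$ that projects properly to a plane. They observed that this extends Theorem A to all open Riemann surfaces. Their method, developed further in [5] and [6, Theorem 3.10.3], gives the simplest earlier proof known to me. Even on the disk, where there are no periods, it requires an infinite sequence of deformations. At each stage one divides the boundary into arcs, attaches further arcs, and applies Runge–Mergelyan approximation while controlling a coordinate function. Recent related work includes [3, 4] on proper minimal surfaces and [12] on approximation of maxfaces.

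### What is new

We replace these constructions by a formula. Fix any odd integer $q=2m+1\ge10^{12}$, and put $\alpha=\log(3/2)/\log q$. The constants are not optimized.

**Theorem B.** *The equation*
$$a(z)=\sqrt{2+z}+\sqrt{q/2}\;z^{m-1}(z^2+2z-1)\,a(z^q)\tag{1}$$
*has a unique holomorphic solution on $\mathbb D$, where $\sqrt{2+z}$ is the principal branch. Put $u(z)=a(z)+c$ and $v(z)=a(-z)$. For every sufficiently small $c>0$ outside a countable set,*
$$X(z)=\operatorname{Re}\int_0^z\big(u^2-v^2,\;-i(u^2+v^2),\;2iuv\big)\,d\zeta\tag{2}$$
*is a non-flat conformal maximal immersion $\mathbb D\to\mathbb L^3$ with lightlike singularities. Its singular set is nonempty and nowhere dense, and*
$$|X_1(z)+iX_2(z)|\ \ge\ \tfrac18(1-|z|)^{-\alpha}-18\qquad(z\in\mathbb D).\tag{3}$$
*In particular, $X$ is proper.*

Theorem B contains Theorem A. To my knowledge, the example (1)–(2), its growth estimate (3), and the proof below are new. The proof uses only calculus and basic properties of holomorphic functions. It needs no approximation theorem, no subdivision of the disk, and no recursive choice of domains or tolerances. None of the cited results is used in it.

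### The idea and its sources

We use a harmonic polynomial $H$ with $H(0)=1$ and $|H(z)|\ge1+|z|^2$. The product $H(z)H(z^q)H(z^{q^2})\cdots$ tends to infinity at the boundary, but it is not harmonic. Equation (1) produces a harmonic map $W$ that satisfies the functional equation of this product, $W(z)=H(z)W(z^q)$, with error at most $1/5$. This forces $W$ to be proper, and $X_1+iX_2$ differs from $W$ by a bounded function.

The product is modelled on the classical Riesz products, and (1) is an equation of Mahler's type. The device of adding $\sqrt{2m+1}\,z^m$ times a Laurent polynomial to spinor data is due to Alarcón and Forstnerič [2, Lemma 3.1], who also remove common zeros by a generic perturbation. Here their device is made self-similar, so that it has to be estimated only once.

Proper harmonic maps $\mathbb D\to\mathbb R^2$ go back to Božin [8] and to Forstnerič and Globevnik [10]. The latter also push the boundary outward by a fixed factor at each step [10, Proposition 2.4]. See [9] for related recent examples in $\mathbb C^2$.

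## 2. Proof of Theorem B

Throughout, $r=|z|<1$ and $\varepsilon=q^{-1/4}\le10^{-3}$. Subscripts $z$ and $\bar z$ denote Wirtinger derivatives. Define
$$s(z)=\sqrt{2+z},\qquad G(z)=\frac{2+z-z^{-1}}{\sqrt2},\qquad H(z)=1+2(z-\bar z)+\tfrac12(z^2+\bar z^2).$$
Clearly
$$|s|\le\sqrt3,\qquad |G|\le 3/r,\qquad H_z=s^2.\tag{4}$$
For $z=x+iy$ we have $H=1+x^2-y^2+4iy$, so $|H|^2-(1+r^2)^2=4y^2(3-x^2)\ge0$. Thus
$$|H|\ge1+r^2.\tag{5}$$
Finally, $G^2=1+2(z-z^{-1})+\tfrac12(z^2+z^{-2})$, which equals $H$ on the unit circle. For $0<r<1$,
$$|G^2-H|=|z^{-1}-\bar z|\cdot\left|\tfrac12(z^{-1}+\bar z)-2\right|\le\frac{2(1-r)}{r}\cdot\frac3r=\frac{6(1-r)}{r^2}.\tag{6}$$

### Step 1. Solving the functional equation

Consider the Banach space of holomorphic functions on $\mathbb D$ with finite norm
$$\|f\|=\sup_{z\in\mathbb D}\,(1-r)^{3/4}|f(z)|.$$
Put $(Sf)(z)=\sqrt q\,z^mf(z^q)$ and $Tf=G\cdot Sf$. The factor $z^m$ cancels the pole of $G$, and (1) reads $a=s+Ta$.

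By the inequality of arithmetic and geometric means,
$$1-r^q=(1-r)(1+r+\dots+r^{2m})\ge q\,r^m(1-r).$$
Since $m\ge4$, it follows that
$$|Sf(z)|\le q^{-1/4}r^{m/4}(1-r)^{-3/4}\|f\|\le\varepsilon r(1-r)^{-3/4}\|f\|.$$
Hence $\|T\|\le3\varepsilon$ by (4). Therefore
$$a=s+Ts+T^2s+\cdots$$
solves (1), and $\|a\|\le\sqrt3/(1-3\varepsilon)<2$. There is no other holomorphic solution, because $T$ strictly raises the order of vanishing at $0$ of any nonzero holomorphic function.

With $b=Sa$, we have
$$a=s+Gb,\qquad |a|\le2(1-r)^{-3/4},\qquad |b|\le2\varepsilon r(1-r)^{-3/4}.\tag{7}$$

### Step 2. The key inequality

Define
$$F(z)=\int_0^za^2\,d\zeta,\qquad W(z)=1+F(z)+\overline{F(-z)}.$$
We claim that
$$|W(z)-H(z)W(z^q)|\le\tfrac15\qquad(z\in\mathbb D).\tag{8}$$

Put $V(z)=W(z^q)$ and $E=W-HV$. The derivative of $F(z^q)$ is $b^2$. Since $q$ is odd,
$$V(z)=1+\int_0^zb^2\,d\zeta+\overline{\int_0^{-z}b^2\,d\zeta}.$$
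Thus $V_z=b^2$, and (7) gives
$$|V-1|\le8\varepsilon^2\int_0^r(1-t)^{-3/2}\,dt\le16\varepsilon^2(1-r)^{-1/2}.\tag{9}$$
Using $a=s+Gb$ and $H_z=s^2$, we obtain, for $z\neq0$,
$$E_z=a^2-s^2V-Hb^2=s^2(1-V)+2sGb+(G^2-H)b^2.$$
We bound these three terms by (4), (6), (7) and (9):
$$|E_z|\le\frac{48\varepsilon^2}{(1-r)^{1/2}}+\frac{12\sqrt3\,\varepsilon}{(1-r)^{3/4}}+\frac{24\varepsilon^2}{(1-r)^{1/2}}\le\frac{25\varepsilon}{(1-r)^{3/4}}.$$
Each of $W$, $H$ and $V$ satisfies $f(-z)=\overline{f(z)}$, and hence so does $E$. Consequently $|E_{\bar z}(z)|=|E_z(-z)|$ obeys the same bound. Since $E(0)=0$, integration along a radius yields
$$|E|\le50\varepsilon\int_0^1(1-t)^{-3/4}\,dt=200\varepsilon\le\tfrac15 .$$
This proves (8).

### Step 3. The map $W$ is proper

By (5) and (8),
$$|W(z)|\ge(1+r^2)\,|W(z^q)|-\tfrac15 .$$
If $r\le\frac34$, this and (9) give $|W(z)|\ge1-32\varepsilon^2-\frac15\ge\frac34$. If $r>\frac34$, then $1+r^2>\frac32$, so
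$$|W(z)|-\tfrac12\ \ge\ \tfrac32\left(|W(z^q)|-\tfrac12\right).$$
Given $z\in\mathbb D$, let $n\ge0$ be the least integer with $r^{q^n}\le\frac34$. Applying the last inequality $n$ times gives
$$|W(z)|-\tfrac12\ \ge\ \left(\tfrac32\right)^n\left(|W(z^{q^n})|-\tfrac12\right)\ \ge\ \tfrac14\left(\tfrac32\right)^n=\tfrac14\,(q^n)^\alpha .$$
Now $q^n(1-r)\ge1-r^{q^n}\ge\frac14$ and $4^{-\alpha}\ge\frac12$. Therefore
$$|W(z)|\ge\tfrac18(1-r)^{-\alpha}.\tag{10}$$

### Step 4. The surface

By (1), $a(z)=\sqrt{2+z}+O(z^{m-1})$. So the function $a(-z)-a(z)$ is nonconstant and vanishes at $0$. By the open mapping theorem, it takes every sufficiently small value. Choose such a value $c\in(0,1)$ outside the set
$$\{-a(z): z\in\mathbb D,\ a(-z)=0\},$$
which is countable because $a\not\equiv0$. Then $u=a+c$ and $v(z)=a(-z)$ have no common zero, and $u(z_0)=v(z_0)$ for some $z_0\in\mathbb D$.

Let $(\phi_1,\phi_2,\phi_3)$ be the integrand in (2). Since $\phi_1+i\phi_2=2u^2$ and $\phi_1-i\phi_2=-2v^2$, the $\phi_j$ have no common zero. Moreover,
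$$\phi_1^2+\phi_2^2-\phi_3^2=0,\qquad |\phi_1|^2+|\phi_2|^2-|\phi_3|^2=2\left(|u|^2-|v|^2\right)^2.$$
In the notation of [1], the Weierstrass data are the Gauss map $g=u/v$ and the form $\eta=2iv^2\,dz$. We have $g(0)=1+c/\sqrt2>1$ and $g(z_0)=1$. Thus $g$ is nonconstant, and the singular set $\{|g|=1\}$ is nonempty and nowhere dense. So $X$ is a non-flat conformal maximal immersion with lightlike singularities.

Finally, $\int_0^zv^2\,d\zeta=-F(-z)$, and hence
$$X_1+iX_2=\int_0^zu^2\,d\zeta-\overline{\int_0^zv^2\,d\zeta}=W(z)-1+2c\int_0^za\,d\zeta+c^2z .$$
By (7), $\left|\int_0^za\,d\zeta\right|\le8$, so $|X_1+iX_2-W|\le18$. Together with (10), this proves (3). The preimage under $X$ of a compact set is therefore a closed subset of some disk $\{|z|\le\rho\}$ with $\rho<1$, so $X$ is proper. This proves Theorem B, and with it Theorem A. $\qquad\blacksquare$

**Remark.** Replace $\phi_3=2iuv$ by $2uv$ in (2). The new triple has no common zero and its squares sum to zero, so it defines a conformal minimal immersion $\mathbb D\to\mathbb R^3$. The first two coordinates are unchanged, so (3) still holds. The same formula therefore proves Morales's theorem [11], and also the disk case of the Alarcón–López theorem [7] on proper projection to a plane.
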